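\documentclass[11pt,oneside]{amsart}
\usepackage[marginratio={1:1,1:1}]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\title[The two K3 surfaces of a special cubic fourfold]
{The two K3 surfaces of a special cubic fourfold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\Stau}{S^{\tau}}
\newcommand{\Ltau}{L^{\tau}}
\newcommand{\ktlat}{\Lambda_{\mathrm{K3}}}
\newcommand{\cublat}{\Lambda_{\mathrm{cub}}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\tO}{O}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\ns}{NS}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
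\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
For admissible $d$ divisible by six, Hassett's map from polarized K3 surfaces
of degree $d$ to special cubic fourfolds has a covering involution
$(S,L)\mapsto(\Stau,\Ltau)$. Brakkee identified $\Stau$ with the moduli space
of sheaves $M_S(3,L,d/6)$ and determined, in Picard rank one, when
$\hilb^2(S)$ and $\hilb^2(\Stau)$ are birational. We deduce both theorems,
including the formula for $\Ltau$, from one pair of congruences.
\end{abstract}

\maketitle

Hassett \cite{Has} related the moduli space $\mM_d$ of polarized K3 surfaces of
degree $d$ to the divisor $\mC_d$ of special cubic fourfolds of discriminant
$d$. For admissible $d$ he obtained a dominant rational map
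$\mM_d\dashrightarrow\mC_d$. When $6\mid d$ this map has degree two, and its
sheets are exchanged by an involution $\tau$ of $\mM_d$. The purpose of this
note is to give short proofs of the two theorems of Brakkee \cite{Bra} about
$\tau$. We write $(\Stau,\Ltau)=\tau(S,L)$.

\begin{maintheorem}[Brakkee; see Thm.~\ref{main}]\label{A}
For every $(S,L)\in\mM_d$, the moduli space $M_S(v)$ of stable sheaves with
Mukai vector $v=(3,L,d/6)$ is isomorphic to $\Stau$. The polarization $\Ltau$
corresponds to the class of $w=(3,0,-d/6)$ in $v^\perp/\Z v$.
\end{maintheorem}

\begin{maintheorem}[Brakkee; see Prop.~\ref{pell} and \ref{iso}]\label{B}
If $\rho(S)=1$, then each of the following conditions implies the other two:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\hilb^2(S)$ is birational to $\hilb^2(\Stau)$;
\item $\hilb^2(S)$ is isomorphic to $\hilb^2(\Stau)$;
\item $3p^2-(d/6)q^2=-1$ for some $p,q\in\Z$.
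\end{enumerate}
\end{maintheorem}

The surfaces $S$ and $\Stau$ have the same primitive cohomology, and differ in
how the polarization is attached to it. On the cubic side, $\tau$ fixes a class
of square $-3$ and negates a class of square $-d/3$. As a result, $\Ltau$ can be
recognized by being congruent to $L$ modulo $3$ and to $-L$ modulo $d/3$, in the
sense of Proposition~\ref{criterion}. Theorem~\ref{A} then comes down to the
identities
\[
w+v=(6,L,0),\qquad w-v=(0,-L,-d/3).
\]
The equation in Theorem~\ref{B} appears when the same congruences are imposed on
a divisor class of $\hilb^2(S)$.

\medskip
The proof of Theorem~\ref{A} in \cite{Bra} computes the action of $\tau$ on a
discriminant group by means of the discriminant form. It then exhibits an
isometry of a rank three lattice with that action, glues to get an isometry of
the Mukai lattice, and compares the result with a Fourier--Mukai transform. None
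of these steps is needed here. Beyond the definition of $\tau$, we use only
Mukai's description of $M_S(v)$ and the Torelli theorem, on which \cite{Bra}
also relies. For Theorem~\ref{B}, we no longer need Theorem~\ref{A}, the
classification of Fourier--Mukai partners, or the birationality criterion of
Meachan, Mongardi and Yoshioka \cite{MMY}. Brakkee's short argument for
(i)$\Rightarrow$(ii) is kept.

\medskip
The closest earlier work besides \cite{Bra} concerns Mukai's duality
$S\mapsto M_S(r,L,s)$ \cite{Muk2}. The class $\pm w$ is known from there, and so
is the fact that the duality is governed by opposite signs modulo $2r$ and $2s$.
See Nikulin's period computations \cite[Sec.~2]{Nik1}, \cite[Prop.~3.2]{Nik2}
and Stellari's description of the action on the moduli space \cite{Ste}. We do
not use these results: the two identities above take their place. Birational
maps between Hilbert schemes are studied through Pell equations also in
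\cite{DM,Zuf,BC}.

\section{Lattices and congruences}

Lattices are integral and non-degenerate. For elements $y,z$ of a lattice $N$,
the congruence $y\equiv z\pmod n$ means $y-z\in nN$. We use two elementary
facts.
\begin{enumerate}[label=(\alph*)]
\item If $N'\subset N$ is a primitive subgroup, then $N'\cap nN=nN'$. So a
congruence between elements of $N'$ can be checked in $N$.
\item A unimodular sublattice of $N$ is an orthogonal direct summand. If it has
the same rank as $N$, it equals $N$.
\end{enumerate}
Our Hodge structures have weight two and are determined by the line $N^{2,0}$,
with $N^{1,1}=(N^{2,0}\oplus N^{0,2})^\perp$. A \emph{Hodge embedding} is an
isometric embedding that matches the $(2,0)$-lines.

\medskip
Let $\ktlat=E_8(-1)^{\oplus2}\oplus U^{\oplus3}$, and let $e,f$ be the standard
basis of the last copy of $U$. For even $d>0$, put
\[
\ell=e+\tfrac d2f,\qquad t=e-\tfrac d2f,\qquad
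\Lambda_d=\ell^\perp=E_8(-1)^{\oplus2}\oplus U^{\oplus2}\oplus\Z t .
\]
Then $\ell^2=d$ and $(t,\Lambda_d)=d\Z$. Since $(f,\ell)=1$, we have
\begin{equation}\label{glue}
\ktlat=\Lambda_d+\Z f,\qquad f=(\ell-t)/d .
\end{equation}
In particular, $t\equiv\ell\pmod d$. We write $\widetilde{\tO}(\Lambda_d)$ for
the stabilizer of $\ell$ in $\tO(\ktlat)$, viewed as a group of isometries of
$\Lambda_d$.

\section{Hassett's double cover}

This section only recalls the definition of $\tau$, following \cite{Has} and
\cite[Sec.~2]{Bra}. An even number $d>6$ is \emph{admissible} if it is not
divisible by $4$, by $9$, or by an odd prime congruent to $2$ modulo $3$. From
now on
\[
d=6s
\]
is admissible. All prime factors of $s$ are then $1$ modulo $3$, so
$s\equiv1\pmod 3$. Thus $d$ is the product of the coprime numbers $3$ and $2s$.

\subsection{Periods of K3 surfaces}
A \emph{marking} of $(S,L)\in\mM_d$ is an isometry $\HH^2(S,\Z)\cong\ktlat$
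taking $L$ to $\ell$. It takes $\HH^{2,0}(S)$ to a point, the \emph{period}, of
\[
\dom=\{x\in\mathbb{P}(\Lambda_d\otimes\C)\mid (x,x)=0,\ (x,\bar x)>0\}.
\]
This identifies $\mM_d$ with the open subset of
$\widetilde{\tO}(\Lambda_d)\backslash\dom$ given by the periods that are
orthogonal to no $(-2)$-vector of $\Lambda_d$ \cite[Ch.~6]{Huy}.

By the Torelli theorem \cite[Thm.~7.5.3]{Huy}, K3 surfaces with Hodge isometric
second cohomology are isomorphic. A Hodge isometry that takes an ample class to
an ample class is itself induced by an isomorphism.

\subsection{The covering involution}
Let $\cublat$ be the middle cohomology lattice of a cubic fourfold, with the
sign of the form reversed. It is unimodular, and the square $h$ of the
hyperplane class satisfies $(h,h)=-3$. Fix a primitive negative definite
sublattice $K_d\ni h$ of rank two and discriminant $d$. As $d$ is admissible,
there is an isometry $\Lambda_d\cong K_d^\perp$ \cite[Prop.~5.1.4]{Has}. We
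choose any such isometry and treat it as an equality.

Let $G$ be the group of isometries of $\cublat$ that fix $h$ and preserve $K_d$,
and let $G^+$ be the subgroup acting trivially on $K_d$. By
\cite[Prop.~5.2.1, Thm.~5.2.2]{Has}, the index of $G^+$ in $G$ is two, and
restriction to $\Lambda_d$ identifies $G^+$ with $\widetilde{\tO}(\Lambda_d)$.
Hassett's map is induced by the double cover
$G^+\backslash\dom\to G\backslash\dom$, whose target is birational to $\mC_d$.
Its covering involution $\tau$ is therefore induced by any
$g\in G\setminus G^+$. It preserves $\mM_d$ because $g$ permutes the
$(-2)$-vectors of $\Lambda_d$. We fix such a $g$.

Complete $h$ to a basis $h,z$ of $K_d$. From $d=-3z^2-(h,z)^2$ we get
$3\mid(h,z)$. So $k=z+\frac13(h,z)h$ is integral, and $h,k$ is an orthogonal
basis of $K_d$. Since $g$ fixes $h$ and is not the identity on $K_d$, we have
\begin{equation}\label{split}
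K_d=\Z h\oplus\Z k,\qquad (k,k)=-2s,\qquad g(h)=h,\qquad g(k)=-k .
\end{equation}
No further information about $g$ will be needed.

\section{The involution and moduli of sheaves}

The Mukai lattice $\widetilde{\HH}(S,\Z)$ is the group $\HH^*(S,\Z)$ with the
pairing
\[
\bigl((y_0,y_2,y_4),(z_0,z_2,z_4)\bigr)=(y_2,z_2)-y_0z_4-y_4z_0
\]
and with $(2,0)$-line $\HH^{2,0}(S)$. We quote Mukai's theorem
\cite[Thm.~1.4, 1.5]{Muk1}, together with the non-emptiness of the moduli space;
see \cite[Sec.~10.2, 10.3]{Huy}.

\begin{theorem}[Mukai]\label{mukai}
Let $v\in\widetilde{\HH}(S,\Z)$ be a primitive isotropic $(1,1)$-class of
positive rank. Choose a polarization for which all semistable sheaves with Mukai
vector $v$ are stable, for instance a generic one. Then their moduli space
$M_S(v)$ is a K3 surface, and there is a Hodge isometry
$\HH^2(M_S(v),\Z)\cong v^\perp/\Z v$.
\end{theorem}

This applies to $v=(3,L,s)$. The precise form of Theorem~\ref{A} is the
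following, cf.\ \cite[Thm.~3.2]{Bra}.

\begin{theorem}\label{main}
Let $(S,L)\in\mM_d$, $v=(3,L,s)$ and $w=(3,0,-s)$. There is a Hodge isometry
$\HH^2(\Stau,\Z)\cong v^\perp/\Z v$ that takes $\Ltau$ to the class of $w$,
which is also the class of
\[
w+(2s-1)v=\bigl(d,\ (\tfrac d3-1)L,\ \tfrac d3(\tfrac d6-1)\bigr).
\]
In particular, $\Stau\cong M_S(v)$.
\end{theorem}

By \eqref{glue}, the way a polarization is attached to the primitive cohomology
is recorded by the single vector $t$ modulo $d$. So we determine $g(t)$ modulo
$d$, and then check that it agrees with $w$.

\subsection{Proof of Theorem \ref{A}}

\begin{lemma}\label{signs}
In $\Lambda_d$ we have $g(t)\equiv t\pmod 3$ and $g(t)\equiv-t\pmod{2s}$.
\end{lemma}

\begin{proof}
The linear form $\frac1d(t,\cdot)$ is integral on $\Lambda_d$, which is
primitive in the unimodular lattice $\cublat$. So it is the restriction of
$(y,\cdot)$ for some $y\in\cublat$. Then $t-dy\in\Lambda_d^\perp=K_d$, that is,
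\[
t=ah+bk+dy\qquad\text{with }a,b\in\Z .
\]
Pairing with $h$ and with $k$ gives $a=2s(y,h)$ and $b=3(y,k)$. Hence
$t\equiv ah\pmod3$ and $t\equiv bk\pmod{2s}$. By \eqref{split}, the claimed
congruences hold in $\cublat$, and by (a) they hold in $\Lambda_d$.
\end{proof}

Choose a marking of $(S,L)$, with period $x$. We use it to regard $t$ as an
element of $L^\perp\subset\HH^2(S,\Z)$, so that $t\equiv L\pmod d$. Since
$g^{-1}$ also induces $\tau$, we can mark $(\Stau,\Ltau)$ so that its period is
$g^{-1}(x)$. With these markings, $g$ is a Hodge isometry
\[
g\colon(\Ltau)^\perp\xrightarrow{\ \sim\ }L^\perp .
\]

\begin{proposition}\label{criterion}
Let $L^\perp\subset N$ be a Hodge embedding, and let $D\in N$ be a class of
square $d$ orthogonal to $L^\perp$. Then $g$ extends to a Hodge embedding
$\HH^2(\Stau,\Z)\hookrightarrow N$ with $\Ltau\mapsto D$ if and only if
\begin{equation}\label{cong}
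D\equiv t\pmod 3\qquad\text{and}\qquad D\equiv-t\pmod{2s}.
\end{equation}
\end{proposition}

\begin{proof}
Over $\Q$ there is exactly one linear extension of $g$ with $\Ltau\mapsto D$. It
is isometric and matches the $(2,0)$-lines. By \eqref{glue}, applied to $\Stau$,
it maps $\HH^2(\Stau,\Z)$ into $N$ if and only if $(D-g(t))/d\in N$. As $3$ and
$2s$ are coprime, Lemma~\ref{signs} turns this condition into \eqref{cong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $y\mapsto(0,y,0)$ is a Hodge embedding of $L^\perp$ into
$N=v^\perp/\Z v$. The vector $w$ is orthogonal to $v$ and to $L^\perp$, and
$w^2=6s=d$. Since $L\equiv t\pmod d$, we have
\begin{align*}
w+v&=(6,L,0)\equiv(0,t,0)\pmod 3,\\
w-v&=(0,-L,-2s)\equiv-(0,t,0)\pmod{2s}.
\end{align*}
By (a) these congruences hold in $v^\perp$. So the class $D$ of $w$ in $N$
satisfies \eqref{cong}, and Proposition~\ref{criterion} gives a Hodge embedding
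$\HH^2(\Stau,\Z)\hookrightarrow N$ with $\Ltau\mapsto D$. Both lattices have
rank $22$, so it is bijective by (b). Theorem~\ref{mukai} and the Torelli
theorem now give $\Stau\cong M_S(v)$.
\end{proof}

\begin{remark}
For the involution $g$ chosen in \cite{Bra}, our isometry is the identification
used there, since the two agree on $\Ltau$ and on $(\Ltau)^\perp$.
\end{remark}

\begin{remark}
The proof also covers the extensions in \cite[Rem.~3.4, 3.7]{Bra}. It does not
use that $L$ is ample, so it applies to quasi-polarized K3 surfaces. Next, for
any $s\equiv1\pmod3$, one defines $\tau$ by an isometry $g$ of $\Lambda_d$ that
acts on $\Lambda_d^\vee/\Lambda_d$ as multiplication by $2s-1$. Then
$g(t)\equiv(2s-1)t\pmod d$, so Lemma~\ref{signs} holds by definition. The
remaining arguments, including those of Section~\ref{hilbert}, are unchanged.
\end{remark}

\subsection{A complement on ampleness}
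Theorem~\ref{A} is now proved. We add that, for stability with respect to $L$,
the class $w$ is ample on $M=M_S(v)$ under Mukai's own isometry, with no
correction by a sign or by reflections. The argument is standard, cf.\
\cite{HS}, and is not used elsewhere in this note.

The rank $3$ is coprime to the Euler characteristic $3+s$. Hence $L$-semistable
sheaves with vector $v$ are stable, and there is a universal sheaf $\mE$ on
$S\times M$ \cite[Sec.~4.6]{HL}. Mukai's isometry is induced by the
cohomological transform
$\Phi^H_{\mE}\colon\widetilde{\HH}(M,\Z)\to\widetilde{\HH}(S,\Z)$. Let
$A\in\HH^2(M,\Z)$ be the class that corresponds to $w$.

The class $u_1\in K(S)$ of \cite[Sec.~8.1]{HL} has Mukai vector $(0,-3L,d)$. Put
$\mL_1=\det R\pi_{M*}(\mE\otimes\pi_S^*u_1)$. By
\cite[Thm.~8.1.11, Rem.~8.1.12]{HL}, there is a line bundle $\mL_0$ such that
$\mL_0\otimes\mL_1^{\otimes m}$ is ample for all $m\gg0$. So $\mL_1$ is nef. For
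$\alpha\in\HH^2(M,\Z)$, Grothendieck--Riemann--Roch gives
\[
(c_1(\mL_1),\alpha)=\int_S(0,-3L,d)\cup\Phi^H_{\mE}(\alpha)
=\bigl(3(w-v),\Phi^H_{\mE}(\alpha)\bigr)=3(A,\alpha).
\]
Thus $A$ is nef of square $d>0$. Its orthogonal complement is Hodge isometric to
$L^\perp$, so it contains no algebraic $(-2)$-class, and $A$ is ample. By the
Torelli theorem, the isometry of Theorem~\ref{main} comes from an isomorphism
$(\Stau,\Ltau)\cong(M,A)$.

\section{Birationality of Hilbert squares}\label{hilbert}

In this section $\rho(S)=1$. By \cite{Bea}, there is an orthogonal decomposition
of Hodge structures
\[
N:=\HH^2(\hilb^2(S),\Z)=\HH^2(S,\Z)\oplus\Z\delta,\qquad\delta^2=-2,
\]
and likewise for $\Stau$. The N\'eron--Severi lattice of $\hilb^2(S)$ is
$\Z L\oplus\Z\delta$, and its transcendental lattice is $L^\perp$. We use three
general results.
\begin{enumerate}[label=(\Alph*)]
\item Two projective hyperk\"ahler fourfolds of $\mathrm{K3}^{[2]}$ type are
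birational if and only if their second cohomology lattices are Hodge isometric
\cite{Ver}, \cite[Cor.~9.9]{Mar}.
\item If the N\'eron--Severi lattice of such a fourfold has no class of square
$-10$, then its ample cone is the interior of its movable cone
\cite[Thm.~5.1]{DM}.
\item The only Hodge isometries of the transcendental lattice of a projective K3
surface of Picard rank one are $\pm\mathrm{id}$ \cite[Lem.~4.1]{Ogu}.
\end{enumerate}

\begin{proposition}\label{pell}
The fourfolds $\hilb^2(S)$ and $\hilb^2(\Stau)$ are birational if and only if
$3p^2-sq^2=-1$ for some $p,q\in\Z$.
\end{proposition}

\begin{proof}
Birationality is equivalent to the existence of a Hodge embedding
$\HH^2(\Stau,\Z)\hookrightarrow N$. Indeed, by (b) the image of such an
embedding splits off. Its complement is negative definite of rank one and
discriminant $2$, so the embedding extends to a Hodge isometry
$\HH^2(\hilb^2(\Stau),\Z)\cong N$. Conversely, such an isometry restricts to an
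embedding. The equivalence now follows from (A).

A Hodge embedding has primitive image, so it identifies the transcendental
lattices $(\Ltau)^\perp$ and $L^\perp$. By (C) it extends $g$, after a change of
sign if necessary. By Proposition~\ref{criterion}, an embedding therefore exists
if and only if some class $D=aL+b\delta$ of square $d$ satisfies \eqref{cong}.

As $t\equiv L\pmod d$, the congruences \eqref{cong} say that $a\equiv1\pmod3$,
$a\equiv-1\pmod{2s}$ and $d\mid b$. In particular $a$ is odd, so they are
equivalent to
\[
a=6m+1=2sn-1,\qquad b=dc\qquad\text{for some }m,n,c\in\Z .
\]
The condition $D^2=d$ reads $(a-1)(a+1)=12sc^2$. So $D$ exists if and only if
the system
\[
3m-sn=-1,\qquad mn=c^2
\]
has an integral solution. If $3p^2-sq^2=-1$, then $(m,n,c)=(p^2,q^2,pq)$ is one.
Conversely, in any solution $m$ and $n$ are coprime and their product is a
square, so $(m,n)=\pm(p^2,q^2)$ for some $p,q\in\Z$. The first equation gives
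$n\equiv1\pmod3$, which excludes the minus sign.
\end{proof}

The last step is that of \cite[Prop.~4.5]{Bra}, and we include it for
completeness.

\begin{proposition}\label{iso}
Every birational map $\hilb^2(S)\dashrightarrow\hilb^2(\Stau)$ is an
isomorphism.
\end{proposition}

\begin{proof}
We have $(aL+b\delta)^2=da^2-2b^2\equiv b^2\pmod3$, whereas $-10\equiv2\pmod3$.
So (B) applies to $\hilb^2(S)$. A birational map between projective
hyperk\"ahler manifolds is an isomorphism in codimension one, and hence
identifies their movable cones. The pullback of an ample class on
$\hilb^2(\Stau)$ thus lies in the interior of the movable cone, and is ample.
The map identifies the section rings of these two ample classes, so it is an
isomorphism.
\end{proof}

Propositions~\ref{pell} and~\ref{iso} together prove Theorem~\ref{B}.

\begin{thebibliography}{MMY18}

\bibitem[Bea83]{Bea}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de
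Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[BC20]{BC}
P.~Beri and A.~Cattaneo, \emph{On birational transformations of Hilbert schemes
of points on K3 surfaces}, arXiv:2005.05187.

\bibitem[Bra18]{Bra}
E.~Brakkee, \emph{Two polarized K3 surfaces associated to the same cubic
fourfold}, arXiv:1808.01179.

\bibitem[DM19]{DM}
O.~Debarre and E.~Macr\`i, \emph{On the period map for polarized hyperk\"ahler
fourfolds}, Int. Math. Res. Not. (2019), 6887--6923.

\bibitem[Has00]{Has}
B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120}
(2000), 1--23.

\bibitem[Huy16]{Huy}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves},
2nd ed., Cambridge University Press, 2010.

\bibitem[HS04]{HS}
D.~Huybrechts and P.~Stellari, \emph{Equivalences of twisted K3 surfaces},
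arXiv:math/0409030.

\bibitem[Mar11]{Mar}
E.~Markman, \emph{A survey of Torelli and monodromy results for
holomorphic-symplectic varieties}, in: Complex and differential geometry,
Springer Proc. Math. \textbf{8} (2011), 257--322.

\bibitem[MMY18]{MMY}
C.~Meachan, G.~Mongardi and K.~Yoshioka, \emph{Derived equivalent Hilbert
schemes of points on K3 surfaces which are not birational}, arXiv:1802.00281.

\bibitem[Muk87]{Muk1}
S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector
bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987,
341--413.

\bibitem[Muk99]{Muk2}
S.~Mukai, \emph{Duality of polarized K3 surfaces}, in: New trends in algebraic
geometry (Warwick, 1996), Cambridge University Press, 1999, 311--326.

\bibitem[Nik03]{Nik1}
V.~V.~Nikulin, \emph{On correspondences of a K3 surface with itself, I},
arXiv:math/0307355.

\bibitem[Nik06]{Nik2}
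V.~V.~Nikulin, \emph{Correspondences of a K3 surface with itself via moduli of
sheaves. I}, arXiv:math/0609233.

\bibitem[Ogu02]{Ogu}
K.~Oguiso, \emph{K3 surfaces via almost-primes}, Math. Res. Lett. \textbf{9}
(2002), 47--63.

\bibitem[Ste05]{Ste}
P.~Stellari, \emph{A finite group acting on the moduli space of K3 surfaces},
arXiv:math/0505535.

\bibitem[Ver13]{Ver}
M.~Verbitsky, \emph{Mapping class group and a global Torelli theorem for
hyperk\"ahler manifolds}, Duke Math. J. \textbf{162} (2013), 2929--2986.

\bibitem[Zuf18]{Zuf}
R.~Zuffetti, \emph{Strongly ambiguous Hilbert squares of projective K3 surfaces
with Picard number one}, arXiv:1807.06936.

\end{thebibliography}

\end{document}
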